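\documentclass[12pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Cci}{C_{\mathrm c}^\infty}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHp}{\mathcal{H}_{\mathrm p}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\Pe}{P_{\mathrm{ess}}}
\newcommand{\Pd}{P_{\mathrm{disc}}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Wl}{W_{\mathsf l}}
\newcommand{\Wr}{W_{\mathsf r}}
\newcommand{\Lr}{L_{\mathsf r}}
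\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\Vert #1\Vert}
\newcommand{\ns}[1]{\Vert #1\Vert_{*}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\title{Thermal Ionization without the Fermi Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Schr\"odinger operator with a smooth, compactly supported potential, coupled to a Bose field at positive temperature. A theorem of Hasler and Siebert states that, for small coupling and uniformly at low temperatures, zero is not an eigenvalue of the Liouvillian. We give a short proof without virial theorems, conjugate operators or scattering functions. In place of their Fermi Golden Rule condition we need only that the coupling does not vanish identically. A zero mode would describe an atom which no coherent pulse can ionize, and a Carleman estimate together with the Paley--Wiener theorem shows that there is no such atom.
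\end{abstract}

\section{Introduction}

An atom placed in black-body radiation is not expected to keep its electron. At inverse temperature $\beta$, a mode of frequency $\omega$ contains on average
\[
\rho_\beta(\omega)=\frac{1}{e^{\beta\omega}-1}
\]
photons. \emph{Thermal ionization} is usually explained by the eventual arrival of one photon whose energy exceeds the binding energy. There is a second mechanism. Thermal fluctuations also produce, however rarely, pulses of arbitrarily large amplitude, and at weak coupling such a pulse acts on the atom as a classical field. Our proof rests on this mechanism.

The mathematical problem is to show that the Liouvillian has trivial kernel, which excludes time-invariant normal states. It was first solved by \textsc{Fr\"ohlich} and \textsc{Merkli} \cite{FM} for an idealized atom, and by \textsc{Fr\"ohlich}, \textsc{Merkli} and \textsc{Sigal} \cite{FMS} for Schr\"odinger operators coupled to the field through a restricted set of states. In both papers the admissible coupling constants shrink to zero with the temperature. \textsc{Hasler} and \textsc{Siebert} \cite{HS}, see also \cite{Siebert}, treat compactly supported potentials with a local interaction, and their theorem is uniform at low temperatures. All three papers use positive commutators and a Fermi Golden Rule condition. In \cite{HS} the conjugate operator is built from the scattering functions, and most of the work goes into Born series estimates for its commutators with the interaction.

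The purpose of this paper is a short proof of the main theorem of \cite{HS}, under the hypotheses as they are used there. (Two bounds on the derivative of the cutoff function are used in \cite{HS} but not printed among the hypotheses. We need them too, see Remark~\ref{rem:hyp}.) The proof gives more, since any nonzero coupling will do. It uses no result of \cite{FM,FMS,HS}. Beyond textbook material, the only input is the dispersive estimate for the uncoupled atom.

Several of the ideas have a history. That eigenvectors are vacua for the asymptotic fields is familiar from scattering theory \cite{HK,DG}. A coherent state is traded for an external field as in \textsc{Hepp} \cite{Hepp} and \textsc{Mollow} \cite{Mollow}. Positive temperature enters through the cyclicity of the \textsc{Araki}--\textsc{Woods} vacuum \cite{AW}. For time-periodic potentials, \textsc{Costin}, \textsc{Costin}, \textsc{Lebowitz} and \textsc{Tanveer} \cite{CCL,CLT} prove ionization by excluding solutions that radiate in no open channel. Our Carleman estimate is proved by the method of \textsc{Cardoso} and \textsc{Vodev} \cite{CV} in the form given by \textsc{Datchev} \cite{Datchev}, and the exponent $2/3$ which it produces is that of \textsc{Meshkov} \cite{Meshkov}. To our knowledge, the reduction of thermal ionization to a classically driven atom is new, as is the Paley--Wiener argument in the amplitude of the pulse.

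Section~\ref{sec:model} contains the model, the main result and an overview of the proof. In Section~\ref{sec:pulse} we send a pulse at a zero mode and show that the electron stays. In Section~\ref{sec:classical} we show that a classical pulse of suitable amplitude removes it. Section~\ref{sec:proof} compares the two evolutions and proves the theorem. Two routine verifications are left to the appendix.

\section{Model and the Main Result}\label{sec:model}

The model is that of \cite{HS}. Inner products are antilinear in the first argument, and $\br{x}=(1+|x|^2)^{1/2}$.

\subsection{The Atom}

Let $\Hp=-\Delta+V$ on $\HHp=L^2(\R^3)$, where
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $V\in\Cci(\R^3)$ is real,
\item\label{H2} the only $\phi\in L^2(\R^3)$ with
$\displaystyle \phi(x)=-\int\frac{|V(x)|^{1/2}|V(y)|^{1/2}\sgn V(y)}{4\pi|x-y|}\,\phi(y)\dd y$
is $\phi=0$.
\end{enumerate}
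We write $\Pe$ and $\Pd$ for the spectral projections of $\Hp$ onto $[0,\infty)$ and $(-\infty,0)$, and $X$ for multiplication by $\br{x}^{-2}$.

\begin{prop}\label{prop:atom}
The range of $\Pd$ has finite dimension. The eigenfunctions of $\Hp$ are smooth, decay exponentially, and vanish on no nonempty open set. Moreover,
\begin{equation}\label{eq:decay}
\nn{Xe^{\ii t\Hp}\Pe X}\le C\br{t}^{-3/2},\qquad t\in\R .
\end{equation}
\end{prop}

\begin{proof}
Suppose $(-\Delta+V)\phi=0$ and $\br{x}^{-1}\phi\in L^2$. Then $\phi+(-\Delta)^{-1}V\phi$ is harmonic and lies in $\br{x}L^2$, so it vanishes. By \ref{H2}, $|V|^{1/2}\phi=0$, and hence $\phi=0$. Thus zero is neither an eigenvalue nor a resonance. The first two assertions, and the absolute continuity of $\Hp$ on $\ran\Pe$, are now standard \cite[Chapter XIII]{RS4}. By \cite[Theorem 2]{GS}, if $|V(x)|\le C\br{x}^{-s}$ with $s>3$ and zero is neither an eigenvalue nor a resonance, then $\nn{e^{\ii t\Hp}P_{\mathrm{ac}}}_{L^1\to L^\infty}\le C|t|^{-3/2}$. This implies \eqref{eq:decay}, since $\br{x}^{-2}\in L^2\cap L^\infty$.
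\end{proof}

\subsection{The Quantized Field}

Let $\FF$ be the bosonic Fock space over $\hs=L^2(\R\times\Sph,\mathrm du\,\mathrm d\Sigma)$, with vacuum $\Omega$. This is the glued representation of \cite{JP}. For $h\in\hs$ put
\[
\Phi(h)=a(h)+a^*(h),\qquad D(h)=e^{\ii\Phi(h)},\qquad h_t=e^{-\ii tu}h .
\]
We shall use $D(h)\Omega=e^{-\nn{h}^2/2}e^{\ii a^*(h)}\Omega$ and
\begin{equation}\label{eq:weyl}
D(h)D(h')=e^{-\ii\Im\br{h,h'}}D(h+h'),\qquad D(h)^*\Phi(h')D(h)=\Phi(h')+2\Im\br{h,h'} .
\end{equation}
Define the antiunitary involution $(jh)(u,\Sigma)=\overline{h(-u,\Sigma)}$ and the real subspaces
\[
\KK=\{h\in\hs : jh=-e^{-\beta u/2}h\},\qquad \KK'=j\KK=\{h\in\hs : jh=-e^{\beta u/2}h\}.
\]
Both are invariant under $h\mapsto h_t$. For $h\in\KK$ and $h'\in\KK'$ we have $\overline{\br{h,h'}}=\br{jh,jh'}=\br{h,h'}$, so $D(h)$ and $D(h')$ commute.

\subsection{Liouvillian with Interaction}

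For $\omega>0$, $\Sigma\in\Sph$ and $x\in\R^3$ let $G(\omega,\Sigma)(x)=\kappa(\omega)\chi(x)\tilde G(\omega,\Sigma)(x)$, where $\chi$ is a Schwartz function. We assume the following.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For $n\le3$ and all $\alpha$, the derivative $\partial_x^\alpha\partial_\omega^n\tilde G$ is continuous and bounded by $C\br{\omega}^N\br{x}^N$, with $C,N$ depending on $\alpha$.
\item\label{G2} $\kappa\in C^3((0,\infty))$, and for every $n$ the function $\omega^{1/2}\kappa$ and its first derivative are bounded by $C_n\br{\omega}^{-n}$ on $(0,\infty)$.
\item\label{G3} The limit $G_0=\lim_{\omega\downarrow0}\omega^{1/2}G$, which exists by \ref{G1} and \ref{G2}, is purely imaginary or zero.
\end{enumerate}

\begin{rem}\label{rem:hyp}
Let us compare this with (I1)--(I3) of \cite{HS}. Condition (I1) is \ref{G1}, and (I2) is the rapid decay of $\kappa$. Condition (I3) asks that $\kappa\in C^3$ and offers two alternatives at $\omega=0$. Either $\partial_\omega^n\kappa=O(\omega^{p-n})$ for $n\le 3$ with $p>2$, or $\kappa=\omega^{J-1/2}\kappa_0$ with $J\in\mathbb N_0$, $\kappa_0\in C^{\max\{0,3-J\}}([0,\infty))$ and certain parity relations. Both imply \ref{G3}: we have $G_0=0$ unless $J=0$, and then the lowest parity relation is \ref{G3}.

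Of the requirements in \ref{G2}, two are not printed in \cite{HS}: the rapid decay of $\kappa'$, and, for $J\ge3$, the boundedness of $(\omega^{1/2}\kappa)'$ near zero. Both are used there, together with bounds on two further derivatives, in the proof of Proposition~4.2, on which the definition of the commutators rests. We therefore read them as part of (I2) and (I3). We make no claim for cutoff functions that oscillate so fast as to violate them.
\end{rem}

Extend $G$ to negative frequencies by $G(-\omega,\Sigma)=\overline{G(\omega,\Sigma)}$, and define $g(x)\in\hs$ by
\[
g(x)(u,\Sigma)=u\,|1-e^{-\beta u}|^{-1/2}\,G(u,\Sigma)(x).
\]
Then $g(x)\in\KK$. We regard vectors in $\HH=\HHp\otimes\HHp\otimes\FF$ as $\FF$-valued functions of $(x,y)$. \emph{Operators on $\HHp$ act on the variable $x$ unless stated otherwise.} Put
\[
I(x,y)=g(x)+jg(y),\qquad \Wl=\Phi(g(x)),\qquad \Wr=\Phi(jg(y)),\qquad W=\Wl+\Wr .
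\]
In the notation of \cite{HS}, $g=\tau_\beta(G)$ and $jg=-e^{-\beta u/2}\tau_\beta(\overline G^*)$. The Liouvillian is
\[
L_\lambda=L_0+\lambda W,\qquad L_0=\Hp^{(x)}-\Hp^{(y)}+\mathrm d\Gamma(u).
\]
By Lemma~\ref{lem:esa} it is essentially self-adjoint on $\DD=\Cci(\R^3)\otimes\Cci(\R^3)\otimes\FF_{\mathrm{fin}}$, where $\FF_{\mathrm{fin}}$ is the algebraic Fock space over $\Cci(\R\times\Sph)$.

\subsection{Main Result}

\begin{thm}\label{thm:main}
Assume \ref{H1}, \ref{H2} and \ref{G1}--\ref{G3}. If $\Hp$ has an eigenvalue, assume also that $G\not\equiv0$. Then for every $\beta_0>0$ there is $\lambda_0>0$ such that zero is not an eigenvalue of $L_\lambda$ whenever $\beta_0\le\beta<\infty$ and $0<|\lambda|<\lambda_0$.
\end{thm}

The theorem of \cite{HS} involves the constant $\gamma_\beta(\varepsilon)\in[0,\infty]$, the infimum of
\[
\int_0^\infty\!\!\int_{\Sph}\omega^2\Big(\rho_\beta(\omega)\Big\Vert\frac{\Pe}{\Hp-E-\omega+\ii\varepsilon}\,\overline G\phi\Big\Vert^2+(1+\rho_\beta(\omega))\Big\Vert\frac{\Pe}{\Hp-E+\omega+\ii\varepsilon}\,G\phi\Big\Vert^2\Big)\dd\Sigma\dd\omega
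\]
over all $E$ and all normalized $\phi$ with $\Hp\phi=E\phi$.

\begin{coro}[{\cite[Theorem 2.5]{HS}}]\label{cor:HS}
Assume \ref{H1}, \ref{H2} and \ref{G1}--\ref{G3}, and let $\beta_0,\varepsilon>0$. There is $C>0$ such that zero is not an eigenvalue of $L_\lambda$ whenever $\beta\ge\beta_0$ and $0<|\lambda|<C\min\{1,\gamma_\beta(\varepsilon)^2\}$.
\end{coro}

\begin{proof}
If $\Hp$ has an eigenvalue and $G\equiv0$, then $\gamma_\beta(\varepsilon)=0$ and there is nothing to prove. Otherwise take $C=\lambda_0$.
\end{proof}

\begin{rem}
For fixed $\varepsilon$, positivity of $\gamma_\beta(\varepsilon)$ does not imply that one photon can ionize the atom, since $\kappa$ may be supported below the smallest binding energy. So Corollary~\ref{cor:HS} covers cases in which ionization needs many photons, and Section~\ref{sec:classical} is there to handle them. We could not follow the argument of \cite{HS} at this point. The error term $(|\lambda|\delta_1+\delta_2\lambda^2)\Pi WR_\varepsilon^2W\Pi$ of their Lemma~6.6(b) enters the proof of their Proposition~6.3(b) with an additional factor $2\lambda^2$, for which we see no justification.
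\end{rem}

\subsection{Application}

The Nelson coupling $G(\omega,\Sigma)(x)=\kappa(\omega)e^{\ii\omega\Sigma\cdot x}\chi(x)$ satisfies \ref{G1}. Hence Theorem~\ref{thm:main} applies to it for all nonzero $\kappa$ and $\chi$ with \ref{G2} and \ref{G3}, and nothing further has to be checked. Examples are any nonzero $\kappa\in\Cci((0,\infty))$, and $\kappa=\ii\omega^{-1/2}e^{-c\omega^2}$ with real $\chi$.

\subsection{Overview of the Proof}

Let $L_\lambda\psi=0$. Displacing the field by an amount of order $z/\lambda$ adds to $L_\lambda$ a classical potential $zF(t,x)$, where $F$ depends neither on $\lambda$ nor on $\beta$. Because the vacuum is cyclic for the operators $D(h)$ with $h\in\KK'$, this displacement can be imitated by operators which commute with all observables of the electron at all times. So the pulse cannot remove the electron (Proposition~\ref{prop:stay}).

During the pulse, the remaining quantum field acts on the electron with strength $O(\lambda)$ (Proposition~\ref{prop:field}). Up to a small error, $\Pd\psi$ is therefore a bound state which survives the classical potential $zF$ (Proposition~\ref{prop:error}). But no bound state survives $zF$ for all $z$ (Proposition~\ref{prop:classical}). As $\ran\Pd$ has finite dimension, finitely many amplitudes suffice, and we obtain a contradiction for small $\lambda$.

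\section{A Zero Mode in a Coherent Pulse}\label{sec:pulse}

In this section $\beta\ge\beta_0$, $0<|\lambda|\le1$ and $L=L_\lambda$.

\subsection{Displacements of the Field}

For $h\in\hs$ let $Y_h(t)$ be multiplication by the bounded function $2\lambda\Im\br{h_t,I(x,y)}$.

\begin{lemma}\label{lem:shift}
The unitary propagator generated by $L+Y_h(t)$ is
\[
U_h(t,s)=D(h_t)^*e^{-\ii(t-s)L}D(h_s).
\]
In particular, $D(h_t)^*U_f(t,s)D(h_s)=U_{f+h}(t,s)$ for all $f,h\in\hs$.
\end{lemma}

\begin{proof}
We have $D(h_t)=e^{-\ii tL_0}D(h)e^{\ii tL_0}$. Together with \eqref{eq:weyl} this gives, for $\Psi,\Psi'\in\DD$,
\[
\tfrac{\mathrm d}{\mathrm dt}\br{\Psi',D(h_t)\Psi}=-\ii\br{L\Psi',D(h_t)\Psi}+\ii\br{\Psi',D(h_t)(L+Y_h(t))\Psi}.
\]
In integrated form the identity extends to the domain of $L$. Hence $Z(t)=e^{\ii tL}D(h_t)e^{-\ii tL}$ satisfies $Z'=\ii Ze^{\ii tL}Y_h(t)e^{-\ii tL}$. It follows that $e^{\ii tL}U_h(t,s)e^{-\ii sL}=Z(t)^*Z(s)$ solves the Schr\"odinger equation in the interaction picture. The last assertion follows from \eqref{eq:weyl}.
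\end{proof}

For a finite sum $B=\sum_nc_nD(h^n)$ write $B_t=\sum_nc_nD(h^n_t)$. Since $h_t\to0$ weakly as $|t|\to\infty$, the operator $D(h_t)$ converges weakly to the scalar $\br{\Omega,D(h)\Omega}$, as one checks on coherent vectors. Applying this to $B_t^*B_t=(B^*B)_t$ we get
\begin{equation}\label{eq:vacuum}
\lim_{|t|\to\infty}\nn{B_t\Psi}=\nn{B\Omega}\,\nn{\Psi},\qquad\Psi\in\HH .
\end{equation}

We now choose the pulse, once and for all. Fix $b>0$ and $\zeta\in\Cci((0,b)\times\Sph)$, and put
\[
F(t,x)=\Im\int e^{\ii\omega t}\,\overline{\zeta(\omega,\Sigma)}\,G(\omega,\Sigma)(x)\dd\omega\dd\Sigma .
\]
If $G\not\equiv0$, we choose them so that $F\not\equiv0$. By \ref{G1}, \ref{G2} and three integrations by parts,
\begin{equation}\label{eq:F}
|F(t,x)|\le C\br{t}^{-3}\br{x}^{-4},\qquad F(t,x)=\int_{-b}^be^{-\ii\omega t}\hat F(\omega,x)\dd\omega,\qquad|\hat F(\omega,x)|\le C\br{x}^{-4}.
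\end{equation}
For $z\in\R$ let $f$ be the element of $\KK$ which equals $z\zeta/(2\lambda u\sqrt{1-e^{-\beta u}})$ for $u>0$. Then $\br{f_t,jg(y)}$ is real, and by the definition of $\KK$,
\[
Y_f(t)=2\lambda\Im\int_{u>0}(1-e^{-\beta u})\,\overline{f_t}\,g(x)\dd u\dd\Sigma=zF(t,x).
\]

\subsection{The Electron Stays}

The antiunitary map $(\mathcal J\Psi)(x,y)=\Gamma(-j)\Psi(y,x)$ anticommutes with $L$ and exchanges the roles of $x$ and $y$. So if $\ker L\ne\{0\}$, there is $\psi$ with
\begin{equation}\label{eq:psi}
L\psi=0,\qquad \nn{\br{y}^{-2}\psi}\le m:=\nn{X\psi},\qquad m>0 .
\end{equation}
Fix such a $\psi$. In this section and in Section~\ref{sec:proof}, constants $C$ may depend on $V,G,\zeta,\beta_0$ and $z$, but not on $\beta,\lambda,\psi$ or the time.

By Duhamel's formula, $U_f(t,s)\psi=\psi-\ii z\int_s^tU_f(t,r)F(r)\psi\dd r$. Hence
\[
\psi_z(t)=\lim_{s\to-\infty}U_f(t,s)\psi
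\]
exists and satisfies $\psi_z(t)=U_f(t,s)\psi_z(s)$, $\psi_0(t)=\psi$, and
\begin{equation}\label{eq:past}
\nn{\psi_z(t)-\psi}\le Cm\int_{-\infty}^t\br{r}^{-3}\dd r .
\end{equation}

\begin{prop}\label{prop:stay}
Let $A(t)$ be a bounded family of operators on $\HHp$ which tends to zero strongly as $t\to\infty$. Then $A(t)\psi_z(t)\to0$.
\end{prop}

\begin{proof}
\step{1} If $A$ is a bounded operator on $\HHp$, then $e^{\ii tL}Ae^{-\ii tL}$ commutes with $D(h)$ for all $h\in\KK'$.

Let $\MM$ be the von Neumann algebra generated by all such $A$ and all $D(h)$ with $h\in\KK$. It commutes with $D(h)$ for $h\in\KK'$, and it is invariant under conjugation by $e^{\ii sL_0}$. It is also invariant under conjugation by $e^{\ii sW}=D(sg(x))D(sjg(y))$, because the first factor belongs to $\MM$ and the second commutes with $\MM$. By the Trotter product formula, $e^{\ii tL}\MM e^{-\ii tL}\subseteq\MM$.

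\step{2} For every $\delta>0$ there is a finite sum $B=\sum_nc_nD(h^n)$ with $h^n\in\KK'$ and $\nn{(D(f)-B)\Omega}\le\delta$.

Since $f$ has bounded support, $\tilde f=-e^{-\beta u/2}jf$ lies in $\hs$. The vectors $f^1=(f+\tilde f)/2$ and $f^2=(f-\tilde f)/2\ii$ belong to $\KK'$, and $f=f^1+\ii f^2$. Let $\Xi\in\FF$ be orthogonal to all $D(h)\Omega$ with $h\in\KK'$. The entire function $s\mapsto\br{\Xi,e^{\ii a^*(f^1+sf^2)}\Omega}$ vanishes for real $s$, hence for $s=\ii$. So $\Xi$ is orthogonal to $D(f)\Omega$.

\step{3} Conclusion.

Write $A^r=e^{\ii rL}Ae^{-\ii rL}$. Since $A$ commutes with $D(f_t)$,
\[
\nn{A\psi_z(t)}=\lim_{s\to-\infty}\nn{A^{t-s}D(f_s)\psi}.
\]
By \eqref{eq:vacuum}, replacing $D(f_s)$ by $B_s$ costs at most $\delta\nn{A}\nn{\psi}$ in the limit. By Step~1, $B_s$ commutes with $A^{t-s}$, and $\nn{A^{t-s}\psi}=\nn{A\psi}$ because $L\psi=0$. Thus
\[
\nn{A\psi_z(t)}\le\delta\nn{A}\nn{\psi}+\Big(\sum_n|c_n|\Big)\nn{A\psi}\qquad\text{for all }A\text{ and }t .
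\]
Take $A=A(t)$, let $t\to\infty$, and then let $\delta\to0$.
\end{proof}

The coefficients $c_n$ depend on $\beta$ and $\lambda$, but they have disappeared from the conclusion. This is why the theorem is uniform at low temperatures.

\subsection{The Field at the Electron}

Let $\ns{h}$ denote the norm of $h$ in the Sobolev space $W^{1,3/2}(\R;L^2(\Sph))$. Note that $\ns{jh}=\ns{h}$. The following elementary bounds are proved in the appendix.

\begin{lemma}\label{lem:reg}
We have $\nn{h}\le C\ns{h}$ and $\int_\R|\br{h_t,h'}|\dd t\le C\ns{h}\ns{h'}$. Moreover, uniformly in $\beta\ge\beta_0$,
\[
\nn{g(x)}\le C\br{x}^{-4},\qquad\br{x}^2g(x)=\int_{\R^3}e^{\ii k\cdot x}\hat g(k)\dd k\quad\text{with}\quad\int\ns{\hat g(k)}\dd k\le C .
\]
\end{lemma}

\begin{prop}\label{prop:field}
For all $t$, $\psi_z(t)$ is in the domain of $\Wl$, and $\nn{\br{x}^2\Wl\psi_z(t)}\le Cm$.
\end{prop}

\begin{proof}
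\step{1} If $\ns{h}<\infty$, then $\nn{a(h)\psi_z(t)}\le C|\lambda|\,\ns{h}\,m$.

By Lemma~\ref{lem:shift} and Duhamel's formula for $U_f-U_{f+h}$,
\begin{equation}\label{eq:pull}
\nn{D(h_t)\psi_z(t)-U_f(t,s)D(h_s)\psi_z(s)}\le2|\lambda|\int_s^t\nn{\br{h_r,I}\psi_z(r)}\dd r .
\end{equation}
Let $B^\delta=(4\ii\delta)^{-1}\sum_{n=0}^3\ii^nD(\ii^n\delta h)$. As $\delta\downarrow0$, we have $B^\delta\to a(h)$ and $(B^\delta)^*\to a^*(h)$ on vectors with finitely many particles. Apply \eqref{eq:pull} to the four terms of $B^\delta$ and let $s\to-\infty$. By \eqref{eq:vacuum} and \eqref{eq:past},
\[
\nn{B^\delta_t\psi_z(t)}\le\nn{B^\delta\Omega}\,\nn{\psi}+2|\lambda|\int_{-\infty}^t\nn{\br{h_r,I}\psi_z(r)}\dd r .
\]
Now replace $h$ by $h_{-t}$, pair with a vector with finitely many particles, and let $\delta\downarrow0$. Since $B^\delta\Omega\to0$, we find that $\psi_z(t)$ is in the domain of $a(h)$, with
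\[
\nn{a(h)\psi_z(t)}\le2|\lambda|\int_{-\infty}^t\nn{\br{h_{r-t},I}\psi_z(r)}\dd r,
\]
provided the integral is finite. To bound it, note that
\[
|\br{h_r,I(x,y)}|\le\br{x}^{-2}\int|\br{h_r,\hat g(k)}|\dd k+\br{y}^{-2}\int|\br{h_r,j\hat g(k)}|\dd k .
\]
By \eqref{eq:psi} and \eqref{eq:past}, both $\br{x}^{-2}\psi_z(r)$ and $\br{y}^{-2}\psi_z(r)$ have norm at most $Cm$. So Lemma~\ref{lem:reg} bounds the integral by $C\ns{h}m$.

\step{2} Conclusion.

In each particle number sector, $a(\br{x}^2g(x))=\int e^{-\ii k\cdot x}a(\hat g(k))\dd k$. By Step~1 this operator maps $\psi_z(t)$ to a vector of norm at most $C|\lambda|m$. Now use $\nn{\Phi(h)\Xi}\le2\nn{a(h)\Xi}+\nn{h}\nn{\Xi}$ at each point $(x,y)$ with $h=\br{x}^2g(x)$, for which $\nn{h}\le C\br{x}^{-2}$.
\end{proof}

\section{Ionization by a Classical Pulse}\label{sec:classical}

This section concerns the atom alone. For $\phi\in\ran\Pd$ let $\phi_z(t)$ be the solution of
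\[
\ii\partial_t\phi_z=(\Hp+zF(t))\phi_z,\qquad\lim_{t\to-\infty}e^{\ii t\Hp}\phi_z(t)=\phi,
\]
given by the Dyson series, and let $S_z\phi=\lim_{t\to\infty}e^{\ii t\Hp}\phi_z(t)$. For real $z$ and $t\ge0$, \eqref{eq:F} gives
\begin{equation}\label{eq:tails}
\nn{\phi_z(-t)-\phi_0(-t)}+\nn{e^{\ii t\Hp}\phi_z(t)-S_z\phi}\le C|z|\br{t}^{-2}\nn{\phi}.
\end{equation}

\begin{prop}\label{prop:classical}
Let $F\not\equiv0$ be real and satisfy \eqref{eq:F}. If $\phi\in\ran\Pd$ and $\Pe S_z\phi=0$ for all $z\in\R$, then $\phi=0$.
\end{prop}

\subsection{A Carleman Estimate}

Write $r=|x|$. What matters below is that the gain $M^{3/2}$ grows faster than the logarithmic size $M\log M$ of the weight.

\begin{lemma}\label{lem:carleman}
For every $M\ge4$ there is a function $\mu(r)$ with
\begin{equation}\label{eq:mu}
(2M)^{-1/2}\Big(\frac r{1+r}\Big)^M\frac{r}{(1+r)^3}\le\mu(r)\le(10M^2)^{2M}
\end{equation}
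such that, for all $\nu\ge1$ and $\phi\in H^2(\R^3)$,
\[
\nn{\mu\phi}\le\sqrt2\,M^{-3/2}\,\nn{(1+r)^3\mu\,(\Delta+\nu)\phi}.
\]
\end{lemma}

\begin{proof}
Let a prime denote $\partial_s=r\partial_r$, where $s=\log r$. With $R=10M^2$ put
\[
w=\Big(\frac{r(1+r)}{(1+r/R)^2}\Big)^M,\qquad p=\frac{w'}w=M\Big(\frac{2R}{R+r}-\frac1{1+r}\Big),\qquad q=p^2-p'+\nu r^2,
\]
and $\mu=wp^{-1/2}r(1+r)^{-3}$. We have $(r/(1+r))^M\le w\le R^{2M}$ and $MR/(R+r)\le p\le2M$, which gives \eqref{eq:mu}.

\step{1} With $\ell(r)=r/(1+r)^2$ we have $pq'\ge M^3\ell/8$.

Indeed, $p'=M(\ell(r)-2\ell(r/R))$ and $|\ell'|\le\ell$. Since $\ell(r/R)\le r/R$ and $2M(2p+1)\le R$,
\[
q'\ge M(2p-1)\ell(r)-2M(2p+1)\ell(r/R)+2r^2\ge M(2p-1)\ell(r)-r+2r^2 .
\]
For $r\le R$ we have $p\ge M/2$ and $2p-1\ge M/2$. Also $-r+2r^2\ge-4\ell\ge-M^2\ell/4$. Hence $q'\ge M^2\ell/4$, as required. For $r\ge R$ we have $q'\ge r^2$ and $p\ge MR/2r$, so $pq'\ge5M^3r$.

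\step{2} Conclusion.

Regard $v=wr^{1/2}\phi$ as a function of $s$ with values in $L^2(\Sph)$. Then
\[
\sigma:=wr^{5/2}(\Delta+\nu)\phi=v''-2pv'+(q+\Delta_{\Sph}-\tfrac14)v .
\]
The function $\mathcal E(s)=\nn{v'}^2-\nn{\nabla_{\Sph}v}^2+(q-\frac14)\nn{v}^2$ is locally absolutely continuous, and
\[
\mathcal E'=2\Re\br{\sigma,v'}+4p\nn{v'}^2+q'\nn{v}^2\ge q'\nn{v}^2-\frac{\nn{\sigma}^2}{4p}.
\]
As $w$, $p$ and $p'$ are bounded, $\int|\mathcal E|\dd s\le C_{M,\nu}\int(|\nabla\phi|^2+|\phi|^2+r^{-2}|\phi|^2)\dd x$, which is finite by Hardy's inequality. So $\mathcal E$ tends to zero along sequences $s\to\pm\infty$, and integration gives
\[
\int\frac{q'w^2}{r^2}|\phi|^2\dd x\le\int\frac{r^2w^2}{4p}|(\Delta+\nu)\phi|^2\dd x=\frac14\nn{(1+r)^3\mu(\Delta+\nu)\phi}^2 .
\]
By Step~1 and $\ell\ge r^4(1+r)^{-6}$, the left side is at least $M^3\nn{\mu\phi}^2/8$.
\end{proof}

\subsection{Averaging over the Amplitude}

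\begin{proof}[Proof of Proposition~\ref{prop:classical}]
In this proof constants do not depend on $z$. We write $\phi_z(t)=\int e^{-\ii\nu t}\hat\phi_z(\nu)\dd\nu$ in the sense of distributions, so that
\begin{equation}\label{eq:freq}
(\nu-\Hp)\hat\phi_z=z\,\widehat{F\phi_z}.
\end{equation}

\step{1} For real $z$, the restriction of $\hat\phi_z$ to $(1,\infty)$ lies in $L^2((1,\infty);\HHp)$, with norm at most $C|z|$.

By \eqref{eq:tails} and the assumption, $\nn{\Pe\phi_z(t)}\le C|z|\br{t}^{-2}$ for all $t\in\R$, so Plancherel's theorem applies to $\Pe\phi_z$. For $\Pd\hat\phi_z$ use \eqref{eq:freq}: the eigenvalues of $\Hp$ are negative, and $F\phi_z$ is bounded in $L^2(\R;\HHp)$.

\step{2} Let $\xi\in\Cci(\R^3\setminus\{0\})$ and $\theta=(\log2)/2b$. Then
\begin{equation}\label{eq:expdecay}
\int_1^\infty e^{\theta\nu}\,|\br{\xi,\hat\phi_z(\nu)}|\dd\nu\le C_\xi\,e^{|z|^{3/4}},\qquad z\in\R .
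\end{equation}

By \eqref{eq:freq} and \eqref{eq:F}, for almost every $\nu>1+b$,
\[
(\Delta+\nu)\hat\phi_z(\nu)=V\hat\phi_z(\nu)+z\int_{-b}^b\hat F(\omega)\hat\phi_z(\nu-\omega)\dd\omega .
\]
In particular $\hat\phi_z(\nu)\in H^2$. Put $N(\nu)=\nn{\mu\hat\phi_z(\nu)}$. Lemma~\ref{lem:carleman} gives
\[
N(\nu)\le CM^{-3/2}\Big(N(\nu)+|z|\int_{-b}^bN(\nu-\omega)\dd\omega\Big).
\]
Choose $M=C_1(1+|z|)^{2/3}$ with $C_1$ so large that this implies $N(\nu)\le\frac1{4b}\int_{-b}^bN(\nu-\omega)\dd\omega$. Then $\nn{N}_{L^2(c+b,\infty)}\le\frac12\nn{N}_{L^2(c,\infty)}$ for every $c\ge1$. By iteration, Step~1 and \eqref{eq:mu},
\[
\nn{N}_{L^2(1+nb,\infty)}\le C\,2^{-n}(10M^2)^{2M}|z|,\qquad n\ge0 .
\]
By \eqref{eq:mu} again, $|\br{\xi,\hat\phi_z(\nu)}|\le e^{C_\xi M}N(\nu)$. Summing over the intervals $(1+nb,1+(n+1)b)$ gives \eqref{eq:expdecay}, because $M\log M=o(|z|^{3/4})$.

\step{3} $\phi_z(t)$ does not depend on $z$.

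The Dyson series shows that $z\mapsto\phi_z(t)$ is entire. Differentiating $\nn{\phi_z(t)}^2$ gives
\[
\nn{\phi_z(t)}\le e^{\tau(t)|\Im z|}\nn{\phi},\qquad\tau(t)=\int_{-\infty}^t\nn{F(s)}_\infty\dd s .
\]
By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander}, the Fourier transform of $z\mapsto\br{\xi,\phi_z(t)}$ is supported in $[-\tau(t),\tau(t)]$. Let $\eta$ satisfy
\begin{equation}\label{eq:eta}
\hat\eta\in\Cci(\R\setminus\{0\}),\qquad|\eta(z)|\le Ce^{-c|z|^{4/5}}\quad\text{for some }C,c>0,
\end{equation}
and consider the bounded continuous function
\[
\Theta(t)=\int_\R\eta(z)\br{\xi,\phi_z(t)}\dd z .
\]
Since $\tau(t)\to0$ as $t\to-\infty$, it vanishes on a half-line.

On the other hand, by \eqref{eq:expdecay} and \eqref{eq:eta}, the restriction of $\hat\Theta$ to $(1,\infty)$ is a measure which integrates $e^{\theta\nu}$. Its contribution to $\Theta$ is bounded on $\R$ and holomorphic for $\Im t<\theta$. The remainder is bounded and continuous, with Fourier transform supported in $(-\infty,1]$. It therefore extends continuously to a holomorphic function on $\Im t>0$; to see this, take the Poisson integral after multiplying by $e^{\ii t}$. Thus $\Theta$ is the continuous boundary value of a function holomorphic in $0<\Im t<\theta$. By the reflection principle, $\Theta\equiv0$.

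The functions $\hat\eta$ allowed in \eqref{eq:eta} are dense in $\Cci(\R\setminus\{0\})$, as one sees by mollifying with a compactly supported function of Gevrey class $5/4$. Hence the Fourier transform of the bounded function $z\mapsto\br{\xi,\phi_z(t)}$ is supported at the origin, and the function is constant. The vectors $\xi$ are dense in $\HHp$.

\step{4} Conclusion.

By Step~3 and the Schr\"odinger equation, $F(t)e^{-\ii t\Hp}\phi=0$ for all $t$. Write $\phi=\sum_E\phi_E$ with $\Hp\phi_E=E\phi_E$. For $x$ in a nonempty open set, $F(\cdot,x)$ is a nonzero entire function. For these $x$ we get $\sum_Ee^{-\ii tE}\phi_E(x)=0$ for all $t$, so $\phi_E(x)=0$ for each $E$. By Proposition~\ref{prop:atom}, $\phi=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Putting Things Together}

It remains to compare the evolutions of Sections~\ref{sec:pulse} and~\ref{sec:classical}. The result is the following estimate, which we prove in the next subsection.

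\begin{prop}\label{prop:error}
Let $\beta\ge\beta_0$ and $0<|\lambda|\le1$, and let $\psi$ satisfy \eqref{eq:psi}. Then, for every $z\in\R$,
\[
\nn{X\Pe\psi}\le C|\lambda|\,m,\qquad\nn{X\Pe S_z\Pd\psi}\le C_z|\lambda|^{2/3}m .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:classical}, the kernels of the operators $X\Pe S_z$ on the finite-dimensional space $\ran\Pd$ have trivial intersection. (This is obvious if $\Pd=0$.) So there are $z_1,\dots,z_n\in\R$ and $C$, independent of $\beta$ and $\lambda$, with
\[
\nn{\Pd\phi}^2\le C\sum_{i=1}^n\nn{X\Pe S_{z_i}\Pd\phi}^2,\qquad\phi\in\HHp .
\]
Being an operator inequality, this also holds on $\HH$. If $\ker L_\lambda\ne\{0\}$, choose $\psi$ as in \eqref{eq:psi}. By Proposition~\ref{prop:error},
\[
0<m\le\nn{\Pd\psi}+\nn{X\Pe\psi}\le C|\lambda|^{2/3}m .
\]
This is impossible for $|\lambda|<\lambda_0:=\min\{1,C^{-3/2}\}$.
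\end{proof}

\subsection{Error Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Let $\Lr=-\Hp^{(y)}+\mathrm d\Gamma(u)+\lambda\Wr$. It is self-adjoint by Lemma~\ref{lem:esa} and does not act on $x$. On $\DD$ we have $L_\lambda=(\Hp+\Lr)+\lambda\Wl$, and $\DD$ is a core for $\Hp+\Lr$. By Proposition~\ref{prop:field}, $\psi_z$ is therefore a weak solution of the Schr\"odinger equation for $\Hp+\Lr$ with the bounded source $(zF+\lambda\Wl)\psi_z$, and Duhamel's formula applies. Thus $\Psi_z(t)=e^{\ii t\Lr}\psi_z(t)$ satisfies, in integrated form,
\begin{equation}\label{eq:approx}
\ii\partial_t\Psi_z=(\Hp+zF(t))\Psi_z+e_z(t),\qquad\nn{\br{x}^2e_z(t)}\le C|\lambda|m ,
\end{equation}
where $e_z(t)=\lambda e^{\ii t\Lr}\Wl\psi_z(t)$. By \eqref{eq:past}, also $\nn{X\Psi_z(t)}\le Cm$.

\step{1} Late times.

Put $Q(t)=Xe^{\ii t\Hp}\Pe$. By \eqref{eq:decay}, $Q(t)\to0$ strongly, so $Q(t)\Psi_z(t)\to0$ as $t\to\infty$ by Proposition~\ref{prop:stay}. The derivative of $Q(t)\Psi_z(t)$ is $-\ii Q(t)(zF\Psi_z+e_z)$. By \eqref{eq:decay}, \eqref{eq:F} and \eqref{eq:approx}, its norm is at most $C\br{t}^{-3/2}(|z|\br{t}^{-3}+|\lambda|)m$. Integrating from $T\ge0$ to infinity,
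\begin{equation}\label{eq:late}
\nn{Q(T)\Psi_z(T)}\le C(|z|\br{T}^{-2}+|\lambda|)m .
\end{equation}
The case $z=T=0$ is the first assertion.

\step{2} Intermediate times.

Let $\phi=\Pd\psi$, and let $\phi_z(t)$ be the classical solution of Section~\ref{sec:classical}, now with values in $\HH$. Since $\Pd\br{x}^2$ is bounded, $\nn{\phi}\le Cm$. By \eqref{eq:approx}, $\nn{\Pd\Psi_0(t)-\phi_0(t)}\le C|\lambda||t|m$, and $\nn{X\Pe\Psi_0(t)}=\nn{X\Pe\psi}$. With Step~1 this gives
\[
\nn{X(\Psi_0(t)-\phi_0(t))}\le C|\lambda|\br{t}m .
\]
The difference $d=(\Psi_z-\Psi_0)-(\phi_z-\phi_0)$ solves
\[
\ii\partial_td=(\Hp+zF)d+zF(\Psi_0-\phi_0)+e_z-e_0 ,
\]
and the source has norm at most $C|\lambda|m$. For $T\ge1$ we have $\nn{d(-T)}\le CT^{-2}m$ by \eqref{eq:past} and \eqref{eq:tails}. Hence
\[
\nn{d(T)}\le C(T^{-2}+|\lambda|T)m .
\]

\step{3} Conclusion.

Since $Q(T)\phi_0(T)=0$, we have $Q(T)\phi_z(T)=Q(T)(\Psi_z-\Psi_0-d)(T)$. By \eqref{eq:tails}, the left side differs from $X\Pe S_z\phi$ by at most $CT^{-2}m$. So \eqref{eq:late} and Step~2 give
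\[
\nn{X\Pe S_z\phi}\le C(T^{-2}+|\lambda|T)m .
\]
Take $T=|\lambda|^{-1/3}$.
\end{proof}

\appendix

\section{Regularity of the Coupling and Self-Adjointness}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
In one dimension $W^{1,3/2}\subset L^\infty$, which gives $\nn{h}\le C\ns{h}$. It also shows that $u\mapsto\int\overline h\,h'\dd\Sigma$ has $W^{1,3/2}$-norm at most $C\ns{h}\ns{h'}$. By the Hausdorff--Young inequality, the same bound holds for the $L^3$-norm of $t\mapsto\br{t}\br{h_t,h'}$. Since $\br{t}^{-1}\in L^{3/2}$, H\"older's inequality gives the second estimate.

Next write $g=\vartheta_\beta G^\flat$, where
\[
\vartheta_\beta(u)=\Big(\frac u{1-e^{-\beta u}}\Big)^{1/2},\qquad G^\flat=\sgn(u)|u|^{1/2}G .
\]
By \ref{G1} and \ref{G2}, for $u\ne0$ the functions $\partial_x^\alpha G^\flat$ and $\partial_u\partial_x^\alpha G^\flat$ are bounded by $C_{\alpha,n}\br{u}^{-n}\br{x}^{-n}$ for all $\alpha,n$. The one-sided limits of $\partial_x^\alpha G^\flat$ at $u=0$ are $\partial_x^\alpha G_0$ and $-\partial_x^\alpha\overline{G_0}$, which agree by \ref{G3}. The function $\vartheta_1$ is smooth, with $\vartheta_1(u)^2\le1+|u|$ and $|\vartheta_1'(u)|\le C|u|^{-1/2}$. As $\vartheta_\beta(u)=\beta^{-1/2}\vartheta_1(\beta u)$, we get
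\[
\vartheta_\beta(u)\le(\beta_0^{-1}+|u|)^{1/2},\qquad|\vartheta_\beta'(u)|\le C|u|^{-1/2},\qquad\beta\ge\beta_0 .
\]
Since $|u|^{-1/2}\in L^{3/2}_{\mathrm{loc}}$, it follows that $\ns{\partial_x^\alpha g(x)}\le C_{\alpha,n}\br{x}^{-n}$ uniformly in $\beta\ge\beta_0$. This proves the bound on $\nn{g(x)}$. Four integrations by parts in $\hat g(k)=(2\pi)^{-3}\int e^{-\ii k\cdot x}\br{x}^2g(x)\dd x$ give $\ns{\hat g(k)}\le C\br{k}^{-4}$.
\end{proof}

We use the exponent $3/2$ rather than $2$ because $\nn{\partial_ug(x)}^2$ grows like $\log\beta$ when $G_0\ne0$. The same logarithm is discussed in \cite{FM2}.

\begin{lemma}\label{lem:esa}
For every $\lambda\in\R$, the operator $L_\lambda$ is essentially self-adjoint on $\DD$, and $\Lr$ is essentially self-adjoint on $\Cci(\R^3)\otimes\FF_{\mathrm{fin}}$.
\end{lemma}

\begin{proof}
The two proofs are identical, so we consider $L_\lambda$. In each $n$-particle sector, $\DD$ contains a core for $L_0$, and $W$ maps this sector to its two neighbors with norm at most $C\sqrt{n+1}$. Suppose $(L_\lambda|_\DD)^*\Psi=\pm\ii\Psi$. Testing in each sector shows that the components $\Psi_n$ lie in the domain of $L_0$, with $L_0\Psi_n+\lambda(W\Psi)_n=\pm\ii\Psi_n$. Pair with $\Psi_n$, sum over $n\le N$ and take imaginary parts:
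\[
\sum_{n\le N}\nn{\Psi_n}^2\le C|\lambda|\sqrt{N+1}\,\nn{\Psi_N}\nn{\Psi_{N+1}} .
\]
Since $\sum_N\nn{\Psi_N}\nn{\Psi_{N+1}}<\infty$, the right side tends to zero along a subsequence. Hence $\Psi=0$.
\end{proof}

\end{document}
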